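\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill\rule{4pt}{7pt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\sy}{\mathrm{sp}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf Gessel's formula for $1234$-avoiding permutations\\[2mm]
and shuffles of Dyck words}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
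\vskip 4mm

\noindent{\bf Abstract.} We give a bijective proof of Gessel's formula
for the number of $1234$-avoiding permutations. A $1234$-avoiding
permutation of length $n$, together with a balanced binary word of length
$2n$, is encoded by a shuffle of a Dyck word with a pair of Dyck words of
equal length. The encoding accounts for the formula term by term. More
generally, we construct cancellation-free bijections between permutations
avoiding an increasing pattern of any length, again equipped with a
balanced word and in one parity with a sign, and shuffles of closed walks
in Weyl chambers of types $C$ and $D$.

\noindent{\sc Key words}: pattern avoidance, Yamanouchi word, Dyck word,
Weyl chamber.\\
\noindent{\sc AMS Mathematical Subject Classifications}: 05A05, 05A19, 05E10.

\section{Introduction}

Write $[n]=\{1,2,\ldots,n\}$ and $\iota_k=12\cdots k$. A permutation of
$[n]$ {\em avoids} $\iota_k$ if it has no increasing subsequence of length
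$k$. Let $\cS_n(\iota_k)$ be the set of these permutations, and put
$u_d(n)=|\cS_n(\iota_{d+1})|$. A word in the letters $U$ and $D$ is
{\em balanced} if both letters occur equally often. It is a {\em Dyck word}
if, in addition, no prefix has more $D$'s than $U$'s. The sets of balanced
words and of Dyck words of length $2n$ are written $\cB_n$ and $\cD_n$.
Thus $|\cB_n|=\binom{2n}{n}$, and $|\cD_n|$ is the Catalan number
$C_n=\frac1{n+1}\binom{2n}{n}$.

The equality $u_2(n)=C_n$ has many bijective proofs. The next case was
solved in 1990 by Gessel \cite{gessel}, who expressed the generating
function of $u_d(n)$ as a determinant of Bessel functions. His formula for
$d=3$, in the simplified form recorded in \cite[Exercise 7.16]{stanley}, is
\begin{equation}\label{gessel}
u_3(n)=\frac{1}{(n+1)^2(n+2)}\sum_{k=0}^{n}
\binom{2k}{k}\binom{n+1}{k+1}\binom{n+2}{k+1}.
\end{equation}
Every term is positive, so it is natural to ask what the terms count.
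B\'ona \cite[Chapter 4]{bona} points to the division as a sign that a
direct combinatorial proof may be hard to find. Gessel, Weinstein and Wilf
\cite{gww} explained the determinant by a signed count of lattice walks.
Bousquet-M\'elou \cite{mbm} derived \eqref{gessel} from a generating tree
by the kernel method. Barnabei, Bonetti and Silimbani \cite{bbs} encoded
$1234$-avoiding permutations by pairs of Dyck paths and characterized the
pairs that occur. For involutions with no long increasing subsequence,
Gouyou-Beauchamps \cite{gb} proved closed formulas bijectively for $d=4$
and $d=5$. To our knowledge, no bijective proof of \eqref{gessel} has been
given.

We give such a proof here. The term $k=0$ of \eqref{gessel} equals
$1/(n+1)$, so any term-by-term interpretation has to attach some extra
data to the permutation. We attach a balanced word and prove bijectively
that
\begin{equation}\label{main3}
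\binom{2n}{n}u_3(n)=\sum_{k=0}^n\binom{2n}{2k}C_k^2\,C_{n-k}.
\end{equation}
The $k$th term of \eqref{main3} is exactly $\binom{2n}{n}$ times the $k$th
term of \eqref{gessel}. By a cancellation procedure of Feldman and Propp
\cite{fp}, we then obtain a bijection for \eqref{gessel} itself, with the
denominator cleared.

The construction is not confined to $d=3$. Let $\so_p(k)$ and $\sy_q(k)$
count the closed walks of length $2k$ in the Weyl chambers of types $D_p$
and $C_q$, as defined in Section 2. We give bijections proving
\begin{align}
\binom{2n}{n}u_{2m+1}(n)&=\sum_{k=0}^n\binom{2n}{2k}\so_{m+1}(k)\,\sy_m(n-k),
\label{odd}\\
2\binom{2n}{n}u_{2m}(n)&=\sum_{k=0}^n\binom{2n}{2k}
\bigl(\so_{m+1}(k)\,\sy_{m-1}(n-k)+\so_m(k)\,\sy_m(n-k)\bigr).\label{even}
\end{align}
The identities themselves are known from determinant calculations. They
are coefficient forms of factorizations of integrals over unitary groups;
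see Baik and Rains \cite{br} and Garc\'ia-Garc\'ia and Tierz \cite{gt}.
Our contribution is the bijections. Their main step folds a family of
nonintersecting paths along an axis and recolors certain components of the
folded picture. This adapts the idea behind Ciucu's factorization theorem
for perfect matchings \cite{ciucu}. Related recolorings were used by Fulmek
and Kleber \cite{fk} for Pl\"ucker relations, and Ayyer and Fischer
\cite{af} used reflective symmetry to prove factorizations of skew Schur
polynomials combinatorially.

Section 2 develops the folding and proves \eqref{odd}. Section 3 treats
the pattern $1234$ and Gessel's formula. Section 4 proves \eqref{even}.

\section{$\iota_{2m+2}$-avoiding permutations}

Our goal in this section is a bijection for \eqref{odd}. We first turn
permutations into walks, and then fold the walks.

Let $e_1,e_2,\ldots$ be the unit vectors. A {\em walk} of length $\ell$ in
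a set $X\subseteq\Z^r$ is a sequence $x(0),\ldots,x(\ell)$ of points of $X$
in which every step $x(t)-x(t-1)$ has the form $\pm e_i$. Its {\em word}
has the letter $U$ for each step $e_i$ and the letter $D$ for each step
$-e_i$. We use the following chambers, each with a base point:
$$
\begin{array}{ll}
W^A_d=\{x\in\Z^d: x_1>\cdots>x_d\},&
(\lfloor d/2\rfloor,\lfloor d/2\rfloor-1,\ldots,\lfloor d/2\rfloor-d+1),\\[1mm]
W^C_q=\{y\in\Z^q: y_1>\cdots>y_q>0\},& (q,q-1,\ldots,1),\\[1mm]
W^D_p=\{z\in\Z^p: z_1>\cdots>z_{p-1}>|z_p|\},& (p-1,\ldots,1,0).
\end{array}
$$
Here $W^D_1=\Z$, and $W^C_0$ is a single point. A walk is {\em closed} if
it starts and ends at the base point. Let $\cA_d(n)$ and $\cW_{p,q}(n)$ be
the sets of closed walks of length $2n$ in $W^A_d$ and in
$W^D_p\times W^C_q$. Let $\so_p(k)$ and $\sy_q(k)$ be the numbers of closed
walks of length $2k$ in $W^D_p$ and in $W^C_q$. A walk in a product is a
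shuffle of walks in the two factors, so
\begin{equation}\label{shuffle}
|\cW_{p,q}(n)|=\sum_{k=0}^n\binom{2n}{2k}\so_p(k)\,\sy_q(n-k).
\end{equation}

The first lemma is well known; compare Stembridge \cite{stembridge} and
Forrester \cite{forrester}. We include a proof in order to fix the map.

\begin{lemma}\label{rs}
Let $d\ge1$.
\begin{itemize}
\item[{\rm(i)}] For $x,x'\in W^A_d$ and $w\in\cB_n$, the walks in $W^A_d$
from $x$ to $x'$ with word $U^nD^n$ are in bijection with those with word
$w$.
\item[{\rm(ii)}] There is a bijection
$\phi:\cS_n(\iota_{d+1})\times\cB_n\to\cA_d(n)$ such that $\phi(\pi,w)$ has
word $w$.
\end{itemize}
\end{lemma}

\pf (i) We first match the two-step walks from $a$ to $b$ with word $UD$
to those with word $DU$. If $b=a+e_i-e_j$ with $i\ne j$, the only possible
middle points are $a+e_i$ and $a-e_j$, respectively. These are the
coordinatewise maximum and minimum of $a$ and $b$, so both lie in $W^A_d$,
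and we match them. If $b=a$, split the coordinates of $a$ into maximal
strings of consecutive integers. We have $a+e_i\in W^A_d$ exactly when
$a_i$ is the largest member of its string, and $a-e_j\in W^A_d$ exactly
when $a_j$ is the smallest member of its string. We match the two middle
points belonging to the same string.

Now pass from $U^nD^n$ to $w$ by moving the first $D$ leftwards to its
place in $w$, then the second $D$, and so on. Apply the above matching at
every exchange. Each exchange is a bijection, and hence so is their
composition.

(ii) A closed walk with word $U^nD^n$ has steps
$$e_{p_1},\ldots,e_{p_n},\ -e_{q_n},\ldots,-e_{q_1}.$$
Such a sequence of steps is a closed walk in $W^A_d$ if and only if
$p_1\cdots p_n$ and $q_1\cdots q_n$ are Yamanouchi words on $[d]$ with the
same content. (A word is {\em Yamanouchi} if, for every $i$, each prefix
has at least as many letters $i$ as letters $i+1$.) Putting $t$ in column
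$p_t$ of one tableau and in column $q_t$ of another, we get an arbitrary
pair of standard Young tableaux of the same shape with $n$ boxes and at
most $d$ columns. By Schensted's theorem \cite{schensted}, the
Robinson--Schensted correspondence matches these pairs with
$\cS_n(\iota_{d+1})$. Since every closed walk has a balanced word, (ii)
follows from (i). \qed

We next describe walks in all three chambers in a common language. A
{\em state} is a triple $(R,B,\varepsilon)$, where $R$ and $B$ are finite
sets of positive integers and $\varepsilon\in\{0,1\}$. We think of red
particles on the sites in $R$, blue particles on the sites in $B$, and
$\varepsilon$ uncolored particles on the site $0$. A {\em blue move} is one
of the following changes of state.
\begin{itemize}
\item An {\em inner move} replaces some $j\in B$ by a positive integer
$j\pm1$ that is not in $B$.
\item A {\em departure}, allowed when $\varepsilon=1$ and $1\notin B$, adds
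$1$ to $B$ and sets $\varepsilon=0$.
\item An {\em arrival}, allowed when $\varepsilon=0$ and $1\in B$, removes
$1$ from $B$ and sets $\varepsilon=1$.
\end{itemize}
{\em Red moves} are defined in the same way with $R$ in place of $B$.
Departures and arrivals are called {\em axis moves}. A {\em history} of
length $\ell$ is a sequence of states $(R_t,B_t,\varepsilon_t)$,
$0\le t\le\ell$, in which state $t$ arises from state $t-1$ by a move
$\mu_t$. The number of particles $|R_t|+|B_t|+\varepsilon_t$ does not
depend on $t$.

\begin{observation}\label{dict}
\begin{itemize}
\item[{\rm(i)}] For $x\in W^A_d$, let $B$ be the set of positive
coordinates, let $R$ be the set of absolute values of the negative
coordinates, and let $\varepsilon$ be the number of zero coordinates. This
identifies walks in $W^A_d$ with histories having $d$ particles.
\item[{\rm(ii)}] For $(z,y)\in W^D_p\times W^C_q$, let
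$R=\{y_1,\ldots,y_q\}$ and $B=\{z_1,\ldots,z_{p-1},|z_p|\}\setminus\{0\}$,
and let $\varepsilon=1$ exactly when $z_p=0$. This identifies the walks
starting at a given point with $z_p=0$ with the histories starting at the
corresponding state in which all axis moves are blue and each departure
carries a sign. The sign records whether $z_p$ moves from $0$ to $1$ or to
$-1$.
\end{itemize}
\end{observation}

So we have to trade the colors of the axis moves for signs. We do this
without changing the uncolored picture. Let $h_t(j)\in\{0,1,2\}$ be the
number of particles on the site $j\ge1$ at time $t$. The sequence of pairs
$(h_t,\varepsilon_t)$ is the {\em shadow} of the history. It determines
which positive sites each move {\em touches}: two for an inner move, and
only the site $1$ for an axis move. Call $(t,j)$ a {\em single cell} if
$h_t(j)=1$. If $\mu_t$ touches $j$, then $h_t(j)=h_{t-1}(j)\pm1$, so
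exactly one of $(t-1,j)$ and $(t,j)$ is single.

To a shadow of length $\ell\ge1$ we attach a graph $G$. Its vertices are
the moves $\mu_1,\ldots,\mu_\ell$ and the single cells. For
$1\le t\le\ell$ and $j\ge1$, we draw edges as follows.
\begin{itemize}
\item If $\mu_t$ does not touch $j$ and $(t,j)$ is single, join $(t-1,j)$
to $(t,j)$ by an {\em even} edge.
\item If $\mu_t$ touches $j$, join $\mu_t$ to the single cell among
$(t-1,j)$ and $(t,j)$. This edge is {\em even} if
$\{h_{t-1}(j),h_t(j)\}=\{0,1\}$, and {\em odd} if
$\{h_{t-1}(j),h_t(j)\}=\{1,2\}$.
\end{itemize}
A single cell $(t,j)$ with $t>0$ has one {\em past edge}, which leads to
$(t-1,j)$ or to $\mu_t$. A single cell with $t<\ell$ has one {\em future
edge}, which leads to $(t+1,j)$ or to $\mu_{t+1}$. Inner moves have degree
two and axis moves have degree one. Hence every component of $G$ is a path
or a cycle. The ends of the paths are precisely the axis moves and the
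single cells at times $0$ and $\ell$.

A history colors the vertices of its graph: each move has a color, and a
single cell takes the color of its particle. To {\em switch} a component
is to interchange red and blue on all its vertices.

\begin{lemma}\label{switch}
The histories with the same shadow as a history $H$ are exactly those
obtained from $H$ by switching a set of components of $G$. Different sets
give different histories.
\end{lemma}

\pf Call a red and blue coloring of $G$ {\em admissible} if the ends of
every even edge have the same color and the ends of every odd edge have
different colors. The coloring given by a history is admissible. Indeed,
an untouched site does not change. At a touched site whose occupancy
changes between $0$ and $1$, the single particle is the moving one. If the
occupancy changes between $1$ and $2$, the single particle is the one of
the other color.

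Conversely, take an admissible coloring. Let $R_t$ consist of the sites
$j$ such that $h_t(j)=2$ or $(t,j)$ is a red single cell, and define $B_t$
likewise. By admissibility, nothing changes at the sites not touched by
$\mu_t$. At each touched site, a particle of the color of $\mu_t$ is added
or removed, as the shadow prescribes. So we obtain a history, and it is the
only one with this shadow and this coloring.

Finally, an admissible coloring of a connected graph is determined by the
color of one vertex, and switching preserves admissibility. \qed

The next two lemmas tell us which ends can lie on the same path.

\begin{lemma}\label{orient}
Fix a history of length $\ell\ge1$. Call a vertex of degree one in $G$ a
{\em source} if it is a blue departure, a red arrival, a blue cell at time
$0$, or a red cell at time $\ell$. Call the other vertices of degree one
{\em sinks}. Then every path component of $G$ joins a source to a sink.
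\end{lemma}

\pf At a blue single cell, direct the past edge into the cell and the
future edge out of it. At a red single cell, do the opposite. An edge
between two cells gets the same direction from both ends, since its ends
have the same color.

Suppose that $\mu_t$ is blue. At a positive site that loses the moving
particle, the single cell is either blue at time $t-1$ or red at time $t$.
In both cases its edge points to $\mu_t$. At a positive site that gains the
particle, the single cell is either blue at time $t$ or red at time $t-1$.
In both cases its edge points away from $\mu_t$. If $\mu_t$ is red, these
directions are reversed.

Thus every vertex of degree two has one incoming and one outgoing edge,
and each path component is a directed path. The vertices of degree one
whose edge is outgoing are exactly the sources. \qed

\begin{lemma}\label{sorted}
For every history with $d$ particles there is a history $H^*$ with the same
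shadow in which all axis moves are blue. If $d$ is even, $H^*$ can be
chosen so that the largest occupied site is red whenever it holds a single
particle.
\end{lemma}

\pf At time $t$, list the occupied positive sites with multiplicity as
$$s_1\ge s_2\ge\cdots\ge s_{d-\varepsilon_t}.$$
Color $s_i$ blue if $i\equiv d\pmod 2$, and red otherwise. No site occurs
three times, so $s_i>s_{i+2}$. Hence entries of the same color are
distinct, and we have defined a state.

An inner move from $j$ to $j+1$ changes the list only by increasing the
first entry equal to $j$. An inner move from $j$ to $j-1$ changes it only
by decreasing the last entry equal to $j$. An axis move appends or deletes
the entry $s_d=1$, which is blue. So these states form a history in which
all axis moves are blue. When $d$ is even, $s_1$ is red. \qed

We can now fold walks with symmetric endpoints. For $y\in W^C_m$, put
$$\hat y=(y_1,\ldots,y_m,0,-y_m,\ldots,-y_1)\in W^A_{2m+1},\qquad
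y^0=(y_1,\ldots,y_m,0)\in W^D_{m+1}.$$

\begin{theorem}\label{fold}
Let $m,\ell\ge0$ and $y,v\in W^C_m$. There is a bijection $\psi$ from the
walks of length $\ell$ in $W^A_{2m+1}$ going from $\hat y$ to $\hat v$ onto
the walks of length $\ell$ in $W^D_{m+1}\times W^C_m$ going from $(y^0,y)$
to $(v^0,v)$.
\end{theorem}

\pf The case $\ell=0$ is trivial, so let $\ell\ge1$. Let $Y$ and $V$ be the
sets of coordinates of $y$ and $v$. By Observation \ref{dict}, the first
set of walks consists of all histories of length $\ell$ from $(Y,Y,1)$ to
$(V,V,1)$. The second consists of those histories among them whose axis
moves are all blue, together with a sign on each departure.

Consider the shadow of such a history. It has no single cells at times $0$
and $\ell$. Therefore switching does not affect the first and last states,
and both ends of each path component are axis moves. In the history $H^*$
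of Lemma \ref{sorted} these ends are all blue. By Lemma \ref{orient} applied
to $H^*$, every path joins a departure to an arrival. By Lemma
\ref{switch}, the two ends of a path have the same color in {\em every}
history with this shadow.

Given a history $H$, define $\psi(H)$ in two steps.
\begin{itemize}
\item[(a)] Give the sign $+$ to each blue departure and the sign $-$ to
each red departure.
\item[(b)] Switch every path whose departure has the sign $-$.
\end{itemize}
The result is a history by Lemma \ref{switch}. Each axis move is an end of
a path, so all axis moves are now blue. Thus $\psi(H)$ belongs to the
second set.

Conversely, given a signed history whose axis moves are all blue, switch
every path whose departure has the sign $-$, and erase the signs. In the
resulting history, the red departures are exactly those that had the sign
$-$. Neither procedure changes the shadow, and hence neither changes the
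graph. So the two procedures are mutually inverse. \qed

\begin{theorem}\label{thmodd}
For $m,n\ge0$, the map $\psi\circ\phi$ is a bijection from
$\cS_n(\iota_{2m+2})\times\cB_n$ to $\cW_{m+1,m}(n)$. In particular,
\eqref{odd} holds.
\end{theorem}

\pf For $y=v=(m,\ldots,1)$, the points $\hat y$ and $(y^0,y)$ are the base
points. Apply Lemma \ref{rs}, Theorem \ref{fold} and \eqref{shuffle}. \qed

\begin{example}\label{ex}
Let $m=1$, $\pi=2134$ and $w=DDDUUUUD$. Both Yamanouchi words of $\pi$ are
$1123$. The exchanges of Lemma \ref{rs} give the steps
$$-e_3,\ -e_2,\ -e_1,\ e_1,\ e_1,\ e_2,\ e_3,\ -e_1.$$
The walk $\phi(\pi,w)$ is shown on the left below, and its image under
$\psi$ on the right.
{\rm\small
$$
\begin{array}{c|cccl||cccc}
t& x(t)&R_t&B_t&\mu_t&R_t&B_t&z(t)&y(t)\\ \hline
0&(1,0,-1)&\{1\}&\{1\}& &\{1\}&\{1\}&(1,0)&1\\
1&(1,0,-2)&\{2\}&\{1\}&\mbox{red inner}&\{1\}&\{2\}&(2,0)&1\\
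2&(1,-1,-2)&\{1,2\}&\{1\}&\mbox{red departure}&\{1\}&\{1,2\}&(2,-1)&1\\
3&(0,-1,-2)&\{1,2\}&\emptyset&\mbox{blue arrival}&\{1\}&\{2\}&(2,0)&1\\
4&(1,-1,-2)&\{1,2\}&\{1\}&\mbox{blue departure}&\{1\}&\{1,2\}&(2,1)&1\\
5&(2,-1,-2)&\{1,2\}&\{2\}&\mbox{blue inner}&\{2\}&\{1,2\}&(2,1)&2\\
6&(2,0,-2)&\{2\}&\{2\}&\mbox{red arrival}&\{2\}&\{2\}&(2,0)&2\\
7&(2,0,-1)&\{1\}&\{2\}&\mbox{red inner}&\{1\}&\{2\}&(2,0)&1\\
8&(1,0,-1)&\{1\}&\{1\}&\mbox{blue inner}&\{1\}&\{1\}&(1,0)&1
\end{array}
$$}%
The graph $G$ consists of the path
$$\mu_2,\ (1,1),\ \mu_1,\ (1,2),\ (2,2),\ (3,2),\ (4,2),\ \mu_5,\ (5,1),\ \mu_6,$$
the path $\mu_3,(3,1),\mu_4$, and the cycle $\mu_7,(7,1),\mu_8,(7,2)$. Only
the first path is switched.
\end{example}

\section{$1234$-avoiding permutations}

We now take $m=1$ and derive Gessel's formula. Let $\cT_{n,k}$ be the set
of quadruples $(I,P,Q,Y)$, where $I$ is a $2k$-element subset of $[2n]$,
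$P,Q\in\cD_k$ and $Y\in\cD_{n-k}$. We regard such a quadruple as a shuffle
in which the pair $(P,Q)$ occupies the positions in $I$ and $Y$ occupies
the others.

\begin{theorem}\label{thm1234}
For $n\ge0$, there is a bijection from $\cS_n(1234)\times\cB_n$ to
$\bigcup_{k=0}^n\cT_{n,k}$. The size of $\cT_{n,k}$ is $\binom{2n}{n}$
times the $k$th term on the right-hand side of \eqref{gessel}.
\end{theorem}

\pf By Theorem \ref{thmodd}, it is enough to encode the closed walks
$(z,y)$ of length $2n$ in $W^D_2\times W^C_1$. Let $I$ be the set of times
at which $z$ moves. At the other times, the nonnegative integer $y_1-1$
changes by $\pm1$, and it starts and ends at $0$. This gives a Dyck word
$Y$. Put
$$p=z_1+z_2-1,\qquad q=z_1-z_2-1.$$
The condition $z_1>|z_2|$ says that $p,q\ge0$, and the base point is
$p=q=0$. The four steps $\pm e_1,\pm e_2$ of $z$ become the four steps
$(\pm1,\pm1)$ of $(p,q)$. Hence the closed walks of length $2k$ in $W^D_2$
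correspond to arbitrary pairs $P,Q\in\cD_k$. This gives the bijection.
Finally,
\begin{align*}
|\cT_{n,k}|=\binom{2n}{2k}C_k^2\,C_{n-k}
&=\frac{(2n)!\,\binom{2k}{k}}{(k+1)!^2\,(n-k)!\,(n-k+1)!}\\
&=\binom{2n}{n}\,
\frac{\binom{2k}{k}\binom{n+1}{k+1}\binom{n+2}{k+1}}{(n+1)^2(n+2)},
\end{align*}
as claimed. \qed

This proves \eqref{main3} and \eqref{gessel}. The bijection and its inverse
each use one application of the Robinson--Schensted correspondence, at most
$n^2$ exchanges, and a traversal of a graph with $O(n)$ vertices.

\begin{example}
The pair $(2134,DDDUUUUD)$ of Example \ref{ex} is sent to the quadruple
$$I=\{1,2,3,4,6,8\},\qquad P=UDUUDD,\qquad Q=UUDDUD,\qquad Y=UD,$$
which lies in $\cT_{4,3}$.
\end{example}

The balanced word can be removed by the following lemma of Feldman and
Propp \cite{fp}. We recall the construction, which uses no ordering of the
sets involved. It is iterative, and we make no claim about its running
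time.

\begin{lemma}\label{cancel}
Let $X$, $Y$ and $Z$ be finite sets, and let $z_0\in Z$. A bijection
$F:X\times Z\to Y\times Z$ determines a bijection $X\to Y$.
\end{lemma}

\pf We use induction on $|X|$, the empty case being trivial. Let $f(x)$ be
the first component of $F(x,z_0)$, and let $g(y)$ be the first component of
$F^{-1}(y,z_0)$. Let $X_0$ and $Y_0$ be the sets of periodic points of
$g\circ f$ and $f\circ g$. These sets are nonempty, and we have
$f(X_0)\subseteq Y_0$ and $g(Y_0)\subseteq X_0$. Since $g\circ f$ permutes
$X_0$ and $f\circ g$ permutes $Y_0$, the map $f$ restricts to a bijection
$f_0:X_0\to Y_0$.

On the disjoint union of $X\times Z$ and $Y\times Z$, draw an arrow from
each $(x,z)$ to $F(x,z)$, and from each $(y,z)\in Y_0\times Z$ to
$(f_0^{-1}(y),z)$. All indegrees and outdegrees are at most one. The
components that are not cycles are paths, and their ends match
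$(X\setminus X_0)\times Z$ with $(Y\setminus Y_0)\times Z$. Apply the
induction hypothesis to this bijection, and combine the result with $f_0$.
\qed

Write $\binom{[n]}{k}$ for the set of $k$-element subsets of $[n]$, and put
$$\cG_{n,k}=\cB_k\times\binom{[n+1]}{k+1}\times\binom{[n+2]}{k+1}.$$

\begin{theorem}\label{exact}
The bijection of Theorem \ref{thm1234} induces a bijection from
$[n+1]^2\times[n+2]\times\cS_n(1234)$ to $\bigcup_{k=0}^n\cG_{n,k}$.
\end{theorem}

\pf We write $\cong$ for an explicit bijection. First,
$\cB_k\cong\cD_k\times[k+1]$. To see this, append a marked letter $D$ to a
balanced word. By the cycle lemma \cite{dm}, exactly one rotation of the
new word is a Dyck word followed by $D$. Record this Dyck word, and record
which of the $k+1$ letters $D$ is marked.

Let $E=[k+1]^2\times[n-k+1]$. Using $E$, turn the three Dyck words of a
quadruple $(I,P,Q,Y)$ into balanced words $P'$, $Q'$ and $Y'$. Shuffle $P'$
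and $Y'$ according to $I$ to get a word in $\cB_n$. Record which $k$ of its
letters $U$ and which $k$ of its letters $D$ came from $P'$. This gives
$$\cT_{n,k}\times E\cong\cB_n\times\cB_k\times\binom{[n]}{k}\times\binom{[n]}{k}.$$
Next regard subsets as words in $0$ and $1$. Inserting a marked $1$, or a
marked $1$ and then a marked $0$, gives
\begin{align*}
[n+1]\times\binom{[n]}{k}&\cong\binom{[n+1]}{k+1}\times[k+1],\\
{}[n+1]\times[n+2]\times\binom{[n]}{k}&\cong\binom{[n+2]}{k+1}\times[k+1]\times[n-k+1].
\end{align*}
Together these yield
$$[n+1]^2\times[n+2]\times\cT_{n,k}\times E\cong\cB_n\times\cG_{n,k}\times E.$$
Cancel $E$ by Lemma \ref{cancel} with $z_0=(1,1,1)$. Take the union over
$k$, apply Theorem \ref{thm1234}, and cancel $\cB_n$ with $z_0=U^nD^n$. \qed

Other endpoints in Theorem \ref{fold} give a one-parameter extension of
Gessel's formula. For $a\ge0$, let $u_3(n,a)$ be the number of walks in
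$W^A_3$ from $(1,0,-1)$ to $(a+1,0,-a-1)$ with word $U^nD^n$, so that
$u_3(n,0)=u_3(n)$. Let $b(r,a)$ be the ballot number that counts the walks
of length $r$ from $0$ to $a$ in the nonnegative integers.

\begin{theorem}
For $n,a\ge0$, we have
$$\binom{2n}{n}u_3(n,a)=\sum_{r=0}^{2n}\binom{2n}{r}\,b(r,a)^2\,b(2n-r,a).$$
\end{theorem}

\pf Both endpoints have coordinate sum zero, so every walk between them has
a balanced word. By Lemma \ref{rs}(i), the left-hand side counts all such
walks of length $2n$. Apply Theorem \ref{fold} with $y=(1)$ and $v=(a+1)$,
and change coordinates as in the proof of Theorem \ref{thm1234}. Each of
$p$, $q$ and $y_1-1$ then goes from $0$ to $a$. \qed

\section{$\iota_{2m+1}$-avoiding permutations}

It remains to prove \eqref{even}. Let $m\ge1$. The base point of $W^A_{2m}$
is not symmetric: it corresponds to the state $([m-1],[m],1)$. The same
state corresponds to the base point of $W^D_{m+1}\times W^C_{m-1}$, while
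the base point of $W^D_m\times W^C_m$ corresponds to $([m],[m-1],1)$. These
two states have the same shadow and differ only in the color of the
particle on the site $m$.

Let $n\ge1$, and consider the history of a closed walk of length $2n$ in
any of these three sets. Its only single cells at times $0$ and $2n$ are
$$\alpha=(0,m)\qquad\mbox{and}\qquad\omega=(2n,m).$$
The next lemma describes the paths that end at these cells.

\begin{lemma}\label{ends}
For the shadow of such a history, exactly one of the following holds.
\begin{itemize}
\item[{\rm(i)}] One path of $G$ joins $\alpha$ to $\omega$. These two cells
have the same color in every history with this shadow.
\item[{\rm(ii)}] One path joins $\alpha$ to a departure $\delta$, and
another joins $\omega$ to an arrival. Each of these paths has ends of
different colors in every history with this shadow.
\end{itemize}
In both cases, every other path joins a departure to an arrival, and its
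ends always have the same color.
\end{lemma}

\pf The number of particles is $2m$. So in the history $H^*$ of Lemma
\ref{sorted}, all axis moves are blue, while $\alpha$ and $\omega$ are red.
The sources of $H^*$ are the departures and $\omega$. Its sinks are the
arrivals and $\alpha$. Lemma \ref{orient} now gives the possible pairs of
ends. The assertions about colors hold for $H^*$, and by Lemma \ref{switch}
they hold for every history with the same shadow. \qed

\begin{theorem}\label{thmeven}
For $m,n\ge1$, there is a bijection from
$\cS_n(\iota_{2m+1})\times\cB_n\times\{+,-\}$ to the disjoint union of
$\cW_{m+1,m-1}(n)$ and $\cW_{m,m}(n)$. In particular, \eqref{even} holds.
\end{theorem}

\pf By Lemma \ref{rs}, we may start from a pair $(H,\eta)$, where $H$ is
the history of a walk in $\cA_{2m}(n)$ and $\eta$ is a sign. The cells
$\alpha$ and $\omega$ are blue in $H$. Treat each path that joins two axis
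moves as in Theorem \ref{fold}: if its ends are blue, give its departure
the sign $+$; otherwise give its departure the sign $-$ and switch the
path. The remaining paths are treated according to the two cases of Lemma
\ref{ends}.
\begin{itemize}
\item[(i)] Switch the path from $\alpha$ to $\omega$ if and only if
$\eta=-$.
\item[(ii)] The axis moves joined to $\alpha$ and $\omega$ are red. Switch
both paths, and give $\delta$ the sign $\eta$.
\end{itemize}
Now all axis moves are blue and every departure has a sign. In case (i)
with $\eta=+$, the cells $\alpha$ and $\omega$ are blue, and Observation
\ref{dict} gives a walk in $\cW_{m+1,m-1}(n)$. Otherwise both cells are
red, and we get a walk in $\cW_{m,m}(n)$.

To invert the map, take the signed history of a walk in either set. Switch
each path that joins two axis moves and whose departure has the sign $-$.
The shadow tells us which case of Lemma \ref{ends} applies. In case (i),
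put $\eta=+$ if $\alpha$ is blue; otherwise put $\eta=-$ and switch the
path from $\alpha$ to $\omega$. In case (ii), the cells $\alpha$ and
$\omega$ must be red, because they are joined to blue axis moves. Let
$\eta$ be the sign of $\delta$, and switch the two paths that end at these
cells. After erasing the signs of the departures, we have in both cases a
history in which $\alpha$ and $\omega$ are blue, that is, a walk in
$\cA_{2m}(n)$.

Both procedures preserve the shadow, and they undo each other on every
component of $G$. Hence they are mutually inverse. Identity \eqref{even}
follows from \eqref{shuffle}. \qed

\begin{example}
Let $m=n=1$, so that $\cA_2(1)$ has two elements. The walk
$(1,0),(2,0),(1,0)$ falls under case {\rm(i)}. For $\eta=+$ it is sent to
the walk $(1,0),(2,0),(1,0)$ in $W^D_2$. For $\eta=-$ it is sent to the walk
in $W^D_1\times W^C_1$ in which $z$ stays at $0$ and $y$ takes the values
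$1,2,1$. The walk $(1,0),(1,-1),(1,0)$ falls under case {\rm(ii)}. It is
sent to the walk in $W^D_1\times W^C_1$ in which $y$ stays at $1$ and $z$
takes the values $0,\pm1,0$, the sign being $\eta$.
\end{example}

\end{document}
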